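# Greedy trees minimize the distance spectral radius: a proof of the conjectures of Stevanović–Ilić and Goubko

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2010 Stevanović and Ilić conjectured that the complete Δ-ary tree has the smallest distance spectral radius among trees with $n$ vertices and maximum degree Δ. This was known for $n\le\Delta^2+1$. We prove it for all $n$ and Δ and show that the minimizer is unique. More generally, we prove Goubko's two conjectures that the greedy tree minimizes the distance spectral radius and the terminal distance spectral radius among trees with a given degree sequence. The same holds for Steiner distance hypermatrices of every order. The main tool is a variant of the Glassey–Karp theorem on Huffman trees in which the weights may depend on the tree.

## 1. Introduction

All trees have $n\ge 3$ vertices. The *distance spectral radius* $\rho(T)$ of a tree $T$ is the largest eigenvalue of its distance matrix $D(T)$. The *terminal distance spectral radius* $\rho_L(T)$ is the largest eigenvalue of the principal submatrix of $D(T)$ indexed by the set $L(T)$ of leaves.

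Let $d=(d_1\ge\dots\ge d_n)$ be the degree sequence of a tree. Put
$$N_0=1,\qquad N_i=2+\sum_{h\le i}(d_h-1)\quad(1\le i\le n).$$
The *greedy tree* $G(d)$ has vertex set $\{1,\dots,n\}$ and root $1$, and the children of $i$ are $N_{i-1}+1,\dots,N_i$. Thus $i$ has degree $d_i$, the leaves come last, and the parent of $j\ge2$ is
$$\pi(j)=\min\{i:N_i\ge j\}<j. \tag{1}$$
The *complete Δ-ary tree*, or Volkmann tree, is the greedy tree with $N_i=\min\{n,\,2+i(\Delta-1)\}$ for $i\ge1$.

### The conjectures and previous results

**Conjecture A** (Stevanović–Ilić [12]). Among trees with $n$ vertices and maximum degree Δ, the complete Δ-ary tree minimizes $\rho$.

**Conjectures B and C** (Goubko [7, Conjectures 1 and 2]). Among trees with degree sequence $d$, the greedy tree $G(d)$ minimizes $\rho$ (B) and minimizes $\rho_L$ (C).

See [1] for a survey of distance spectra. To our knowledge, the best previous results are the following.

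- Li and Khan [10] proved Conjecture A for $2\Delta+1\le n\le\Delta^2+1$ in October 2026. They credit the range $n\le2\Delta$ to Wei. These are the cases where the conjectured tree has depth at most two.
- The greedy tree minimizes the sum of all distances (Wang [14]; Zhang, Xiang, Xu and Pan [15]) and the sum of distances between leaves (Székely, Wang and Wu [13]). Goubko [7] deduced that $\rho(T)$ and $\rho_L(T)$ are at least the average row sums of the corresponding matrices of $G(d)$. These bounds are generally not attained.
- Dadedzi, Razanajatovo Misanantenaina and Wagner [5] proved a "reversed" version of Conjecture A: greedy trees maximize the spectral radius of the reverse distance matrix.

### New results

Write $d(T)\preceq d$ if $T$ has $n$ vertices and, for every $i$, the sum of its $i$ largest degrees is at most $d_1+\dots+d_i$.

**Theorem 1.** *Let $T$ be a tree with $d(T)\preceq d$, and let $G=G(d)$.*

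*(a) We have $\rho(T)\ge\rho(G)$, with equality if and only if $T\cong G$.*

*(b) If $T$ and $G$ have the same number of leaves, then $\rho_L(T)\ge\rho_L(G)$, with equality if and only if $T\cong G$.*

The case $d(T)=d$ proves Conjectures B and C, with uniqueness.

**Corollary 2.** *Let $2\le\Delta\le n-1$. The complete Δ-ary tree is the unique minimizer of $\rho$ among trees with $n$ vertices and maximum degree at most Δ. In particular, Conjecture A holds.*

*Proof.* In such a tree, the sum of $\deg v-1$ over any $i$ vertices is at most $\min\{n-2,\,i(\Delta-1)\}$. So Theorem 1(a) applies. ∎

The matrix $D(T)$ has trace zero and exactly one positive eigenvalue [9]. Hence the same trees uniquely minimize the *distance energy*, the sum of the absolute values of the eigenvalues, which equals $2\rho(T)$.

We treat both parts of Theorem 1 together. From now on $d(T)\preceq d$ and $G=G(d)$, and we work in one of two settings.

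- In the **full setting**, $U(T)=V(T)$ and $U(G)=V(G)$.
- In the **terminal setting**, $U(T)=L(T)$ and $U(G)=L(G)$, and we assume $|L(T)|=|L(G)|$.

A *weighting* of a tree is a probability vector $x$ on its vertices that vanishes outside $U$. We write $x(A)=\sum_{v\in A}x_v$. The *cut weight* $c_e(x)\in[0,\frac12]$ of an edge $e$ is the weight of the lighter of its two sides.

Let $x$ be a weighting of $G$. A *rearrangement* of $x$ is a weighting of $T$ obtained from $x$ through a bijection $U(T)\to U(G)$. An *average* of $x$ is a convex combination of rearrangements.

**Theorem 3.** *In either setting, every weighting $x$ of $G$ has an average $x'$ on $T$ such that*
$$\sum_{e\in E(T)}g\bigl(c_e(x')\bigr)\ \ge\ \sum_{e\in E(G)}g\bigl(c_e(x)\bigr)$$
*simultaneously for all continuous, concave, nondecreasing $g:[0,\frac12]\to\mathbb R$.*

For uniform $x$ and $g(t)=t(1-t)$, this gives the inequalities of [13, 14, 15]. The new point is that $x$ is arbitrary.

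The *Steiner distance* $\operatorname{st}(v_1,\dots,v_k)$ is the number of edges in the smallest subtree containing $v_1,\dots,v_k$. For an integer $k\ge2$ and a real number $p>1$, put
$$\Lambda_{k,p}(T)=\max_x\ \frac{\sum_{v_1,\dots,v_k}\operatorname{st}(v_1,\dots,v_k)\,x_{v_1}\cdots x_{v_k}}{\|x\|_p^{k}}, \tag{2}$$
where $x$ ranges over the weightings of $T$.

**Theorem 4.** *In either setting, $\Lambda_{k,p}(T)\ge\Lambda_{k,p}(G)$, with equality if and only if $T\cong G$.*

By the Rayleigh principle and the Perron–Frobenius theorem, $\Lambda_{2,2}$ equals $\rho$ in the full setting and $\rho_L$ in the terminal setting. **So Theorem 1 is the case $k=p=2$ of Theorem 4.**

In the full setting, $\Lambda_{k,k}$ is the spectral radius of the order-$k$ Steiner distance hypermatrix. Cooper and Du [4] asked for bounds on this quantity in terms of the degree sequence. Theorem 4 gives the best possible lower bound for trees.

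### Method

Our formulation for general concave functions follows the one that Brandenberger, Chin and Mossel [3] use to find the most likely critical beta-splitting tree. They write the objective as a sum of a concave function of subtree weights. Huffman trees minimize all such sums, by a theorem of Glassey and Karp [6], so the complete tree is extremal.

The quadratic form of $D(T)$ is a sum of this kind:
$$x^{\mathsf T}D(T)x=2\sum_e c_e(x)\bigl(1-c_e(x)\bigr).$$
The difficulty is that the relevant weights form the Perron vector, which depends on the tree. Goubko [7, 8] had already brought Huffman trees to this problem. He found, in the terminal setting, that weights fixed in advance give nothing better than the average row sum bound.

We apply the Legendre transform to the concave function. This replaces the maximum over weights by a minimum over potentials. The minimum over trees and the minimum over potentials can then be handled together, by a Huffman-type exchange followed by sorting. Sorting a function into breadth-first order is in the spirit of the discrete Faber–Krahn inequalities of Pruss [11] and of Bıyıkoğlu and Leydold [2]. The proofs below use only standard facts about convexity.

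## 2. Potentials and duality

Call $f:[0,1]\to\mathbb R$ *admissible* if it is concave and continuously differentiable and satisfies $f(t)=f(1-t)$. Then $f'\ge0$ on $[0,\frac12]$ and $f'\le0$ on $[\frac12,1]$. Fix an admissible $f$ and define
$$F_T(x)=\sum_{e\in E(T)}f\bigl(c_e(x)\bigr),\qquad \varphi(s)=\max_{0\le t\le1}\bigl(f(t)-st\bigr)\quad(s\in\mathbb R).$$
As a maximum of nonincreasing affine functions, $\varphi$ is **convex and nonincreasing** on $\mathbb R$.

Suppose $T$ is rooted at $r$. Let $v^-$ denote the parent of $v\ne r$, and let $T_v$ consist of $v$ and its descendants. By the symmetry of $f$,
$$F_T(x)=\sum_{v\ne r}f\bigl(x(T_v)\bigr).$$
In particular, $F_T$ is concave.

A *potential* is a function $y:V(T)\to\mathbb R$ with $y_r=0$ whose *slopes* $s_v=y_v-y_{v^-}$ are all nonnegative. A potential is determined by its slopes. Its *cost* is
$$\Phi_T(y)=\sum_{v\ne r}\varphi(s_v).$$
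Since $y_u$ is the sum of the slopes along the path from $r$ to $u$, every vector $w$ on $V(T)$ satisfies
$$\langle w,y\rangle=\sum_{v\ne r}s_v\,w(T_v). \tag{3}$$

We say that a potential $y$ is *dual* to a weighting $x$ if $s_v=f'(x(T_v))$ for all $v\ne r$. In that case (3) gives, for every weighting $w$,
$$\frac{d}{dt}\Big|_{t=0^+}F_T\bigl(x+t(w-x)\bigr)=\langle w-x,\,y\rangle. \tag{4}$$

**Lemma 5 (weak duality).** *For any rooted tree $T$, weighting $x$ and potential $y$,*
$$F_T(x)\le\langle x,y\rangle+\Phi_T(y).$$
*Equality holds if $y$ is dual to $x$. Conversely, if equality holds and $0<x(T_v)<1$ for all $v\ne r$, then $y$ is dual to $x$.*

*Proof.* Sum the inequalities $f(x(T_v))\le s_v\,x(T_v)+\varphi(s_v)$ and use (3). Equality holds exactly when, for each $v$, the point $t=x(T_v)$ maximizes the concave function $f(t)-s_vt$. The condition $f'(t)=s_v$ is sufficient for this, and it is necessary when $0<t<1$. ∎

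Now fix a weighting $x$ of $G$. Let $K$ be the compact convex set of its averages on $T$. For a list $a$ of $|U(G)|$ real numbers, define
$$H(a)=\max_\sigma\sum_{j\in U(G)}x_j\,a_{\sigma(j)},$$
where $\sigma$ ranges over the bijections from $U(G)$ to the index set of $a$. The function $H$ is symmetric, convex, and nondecreasing in each coordinate. Moreover,
$$\max_{w\in K}\langle w,y\rangle=H(y|_{U(T)}).$$

**Lemma 6 (an optimal pair).** *There exist $x'\in K$, a non-leaf root $r$ of $T$, and a potential $y$ dual to $x'$ such that $\langle x',y\rangle=H(y|_{U(T)})$.*

*Proof.* Let $x'$ maximize $F_T$ on $K$. We first arrange that every leaf has weight at most $\frac12$.

Suppose a leaf $u$ has $x'_u>\frac12$. Choose another leaf $v$ and move weight $x'_u-\frac12$ from $u$ to $v$. Since $x'_v<\frac12$, the new vector lies on the segment between $x'$ and the vector obtained by exchanging $x'_u$ and $x'_v$. So it belongs to $K$. Only edges on the path from $u$ to $v$ are affected. For each of them, the weight of the side containing $u$ decreases but remains at least $\frac12$. Hence $F_T$ does not decrease. The new vector is a maximizer with all entries at most $\frac12$.

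Choose $r$ among the non-leaf vertices to minimize $\sum_u x'_u\operatorname{dist}(r,u)$. Suppose a child $v$ of $r$ had $x'(T_v)>\frac12$. Then $v$ would not be a leaf, and replacing $r$ by $v$ would change the sum by $1-2x'(T_v)<0$, a contradiction. Thus $x'(T_v)\le\frac12$ for all $v\ne r$.

The slopes $f'(x'(T_v))$ are therefore nonnegative, and they define a potential $y$ dual to $x'$. By (4) and the maximality of $x'$, we have $\langle w,y\rangle\le\langle x',y\rangle$ for all $w\in K$. ∎

## 3. Moving a potential to the greedy tree

**Lemma 7 (sorting).** *Let $y$ be a potential on a rooted tree $T$ with $d(T)\preceq d$. Let $0=z_1\le\dots\le z_n$ be its values in nondecreasing order. Then $z$ is a potential on $G$, and $\Phi_G(z)\le\Phi_T(y)$.*

*Proof.* Since $\pi(j)<j$, the vector $z$ is a potential on $G$.

Number the vertices of $T$ so that the root is $1$ and $y_j=z_j$. Let $a_j$ be the parent of $j$ in $T$, and let $q_2\le\dots\le q_n$ be the list $a_2,\dots,a_n$ in sorted order. We claim that
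$$\Phi_T(y)=\sum_{j=2}^n\varphi(z_j-z_{a_j})\ \ge\ \sum_{j=2}^n\varphi(z_j-z_{q_j})\ \ge\ \sum_{j=2}^n\varphi(z_j-z_{\pi(j)})=\Phi_G(z).$$

For the first inequality, suppose $j<j'$ and $a_j>a_{j'}$. Exchanging these two entries replaces the arguments $z_j-z_{a_j}$ and $z_{j'}-z_{a_{j'}}$ by two numbers that lie between them and have the same sum. Since $\varphi$ is convex, the total does not increase. Finitely many such exchanges sort the list. (The intermediate lists need not describe trees.)

For the second inequality, the number of vertices of $T$ whose parent lies in $\{1,\dots,i\}$ is
$$1+\sum_{h\le i}(\deg_T h-1)\le N_i-1,$$
because $d(T)\preceq d$. For $i=q_j$ this number is at least $j-1$. Hence $N_{q_j}\ge j$, and (1) gives $\pi(j)\le q_j$. So $z_j-z_{\pi(j)}\ge z_j-z_{q_j}$. The inequality follows because $\varphi$ is nonincreasing. ∎

Sorting puts the largest values on the leaves of $G$. In the terminal setting, we must therefore first arrange that the largest values lie on the leaves of $T$. The next lemma does this. It is not needed for Conjectures A and B.

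**Lemma 8 (exchange).** *Let $y$ be a potential on a tree $T$ with $\ell$ leaves, rooted at a non-leaf vertex. There exist a rooted tree $\tilde T$ with the same degree sequence and a potential $\tilde y$ on $\tilde T$ with the following properties.*

1. *$\Phi_{\tilde T}(\tilde y)=\Phi_T(y)$.*
2. *$\tilde y_u\ge\tilde y_v$ whenever $u$ is a leaf of $\tilde T$ and $v$ is not.*
3. *$h(\tilde y|_{L(\tilde T)})\le h(y|_{L(T)})$ for every symmetric, convex, coordinatewise nondecreasing function $h$ on $[0,\infty)^\ell$.*
4. *If every leaf of $T$ has positive slope and $\tilde y|_{L(\tilde T)}$ is a permutation of $y|_{L(T)}$, then $(\tilde T,\tilde y)=(T,y)$.*

*Proof.* Suppose a leaf $u$ and a non-leaf $v$ satisfy $\varepsilon:=y_v-y_u>0$. Neither is the root. Also $u\notin T_v$, since slopes are nonnegative.

Detach all children of $v$, together with their subtrees, and attach them to $u$. Let every non-root vertex keep its slope. This exchanges the degrees of $u$ and $v$ and preserves the cost. The potential drops by $\varepsilon$ at the former proper descendants of $v$ and is unchanged elsewhere.

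Choose a leaf $w$ of the old tree in $T_v$. Then $y_w\ge y_v=y_u+\varepsilon$. In the list of leaf values, the pair $(y_u,y_w)$ is replaced by
$$(y_v,\ y_w-\varepsilon)=(y_u+\varepsilon,\ y_w-\varepsilon).$$
This is a convex combination of $(y_u,y_w)$ and $(y_w,y_u)$. No other leaf value increases. Hence no function $h$ as in property 3 increases. In addition, the sum of the squares of the leaf values drops by at least $2\varepsilon(y_w-y_v)$, which is positive if $w$ has positive slope.

Repeat this operation as long as possible. The slopes are fixed, so at each stage the tree determines the potential. There are finitely many trees on $V(T)$, and each operation strictly decreases the sum of all values of the potential. So the process stops, and the final pair satisfies properties 1–3.

Finally, suppose all leaves of $T$ have positive slope and at least one operation is performed. The first operation strictly decreases the sum of the squares of the leaf values, and later ones do not increase it. This proves property 4. ∎

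**Proposition 9.** *For every admissible $f$ and every weighting $x$ of $G$, some average $x'$ of $x$ satisfies $F_T(x')\ge F_G(x)$.*

*Proof.* Take $x'$, $r$ and $y$ from Lemma 6. In the full setting put $(\tilde T,\tilde y)=(T,y)$. In the terminal setting take $(\tilde T,\tilde y)$ from Lemma 8. Let $z$ be the potential on $G$ obtained by sorting $\tilde y$. Lemma 7 gives
$$\Phi_G(z)\le\Phi_{\tilde T}(\tilde y)=\Phi_T(y). \tag{5}$$

The list $z|_{U(G)}$ is a permutation of $\tilde y|_{U(\tilde T)}$. This is clear in the full setting. In the terminal setting it follows from Lemma 8(2), because the leaves of $G$ come last and the two trees have equally many leaves. Using Lemma 8(3) in the terminal setting, we obtain
$$\langle x,z\rangle\le H(z|_{U(G)})=H(\tilde y|_{U(\tilde T)})\le H(y|_{U(T)})=\langle x',y\rangle. \tag{6}$$
Now apply Lemma 5 to both trees:
$$F_G(x)\ \le\ \langle x,z\rangle+\Phi_G(z)\ \le\ \langle x',y\rangle+\Phi_T(y)\ =\ F_T(x'). \tag{7}$$
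This proves the proposition. ∎

## 4. Proof of Theorem 4

Fix $k$ and $p$, write $\Lambda=\Lambda_{k,p}$, and take
$$f(t)=1-t^k-(1-t)^k.$$
This function is admissible, and $f'$ is strictly decreasing.

An edge belongs to the smallest subtree containing $v_1,\dots,v_k$ exactly when these vertices do not all lie on one side of it. Hence the numerator in (2) equals $F_T(x)$ for every weighting $x$. Call a weighting *optimal* if it attains the maximum in (2).

### The inequality

Let $x$ be an optimal weighting of $G$, and let $x'$ be the average from Proposition 9. The triangle inequality gives $\|x'\|_p\le\|x\|_p$. Therefore
$$\Lambda(T)\ \ge\ \frac{F_T(x')}{\|x'\|_p^k}\ \ge\ \frac{F_G(x)}{\|x\|_p^k}\ =\ \Lambda(G). \tag{8}$$
This already proves Conjectures A, B and C. It remains to prove uniqueness.

### Optimal weightings

**Lemma 10.** *Let $R$ be a tree rooted at a non-leaf vertex, with $|U(R)|\ge3$, and let $w$ be an optimal weighting of $R$. Then $w$ is positive on $U(R)$, and $0<w(R_v)<1$ for every non-root $v$.*

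*If a potential $y$ is dual to $w$, then*
$$y_u=\langle w,y\rangle+kF_R(w)\left(\frac{w_u^{p-1}}{\|w\|_p^p}-1\right)\qquad(u\in U(R)), \tag{9}$$
*and every leaf has positive slope.*

*Proof.* The ratio in (2) is invariant under scaling. So $w$ maximizes it over all nonzero nonnegative vectors supported on $U(R)$.

Suppose $w_u=0$ for some $u\in U(R)$, and pick $v$ with $w_v>0$. Raising $w_u$ to $\varepsilon$ increases the numerator by at least $\varepsilon w_v^{k-1}$ and the denominator by $O(\varepsilon^p)$. Since $p>1$, this contradicts optimality for small $\varepsilon$. Thus $w$ is positive on $U(R)$. Each side of an edge contains a leaf of $R$, so $0<w(R_v)<1$.

Let $\delta_u$ be the unit vector at $u\in U(R)$. By positivity, $w+t(\delta_u-w)$ is a weighting for all small $t$ of either sign. So the derivative of $\log F_R-k\log\|\cdot\|_p$ in this direction vanishes. By (4), this says
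$$\frac{y_u-\langle w,y\rangle}{F_R(w)}=k\,\frac{w_u^{p-1}-\|w\|_p^p}{\|w\|_p^p},$$
which is (9).

Suppose a leaf $u$ has slope $0$. Then $w_u=\frac12$. Every non-root ancestor $v$ of $u$ has $w(R_v)\ge\frac12$, so its slope is nonpositive and hence zero. Thus $y_u=0=\min y$. By (9), $w_u=\frac12$ is the smallest weight on $U(R)$. This is impossible when $|U(R)|\ge3$. ∎

### The equality case

Assume $\Lambda(T)=\Lambda(G)$. If $|U(G)|=2$, then both trees are paths and we are done. So assume $|U(G)|\ge3$. Keep $x$ as above, and keep $x',r,y,\tilde T,\tilde y,z$ from the proof of Proposition 9.

**Step 1: the weights and potentials on the two trees match.**

Equality in (8) shows that $x'$ is optimal for $T$, that $F_T(x')=F_G(x)$, and that $\|x'\|_p=\|x\|_p$. The $\ell_p$ ball is strictly convex, so the average $x'$ is a rearrangement of $x$.

Equality also holds throughout (7). By (5) and (6), this gives $\langle x,z\rangle=\langle x',y\rangle$. By the positivity in Lemma 10 and the converse in Lemma 5, it also shows that $z$ is dual to $x$.

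Formula (9) therefore holds for $(T,x',y)$ and for $(G,x,z)$, with the same constants. So there is a single strictly increasing function $\psi$ such that
$$y_u=\psi(x'_u)\quad(u\in U(T)),\qquad z_j=\psi(x_j)\quad(j\in U(G)). \tag{10}$$
By Lemma 10, all leaves of both trees have positive slope.

By (10), $y|_{U(T)}$ is a permutation of $z|_{U(G)}$, and hence of $\tilde y|_{U(\tilde T)}$. In the terminal setting, Lemma 8(4) now gives $(\tilde T,\tilde y)=(T,y)$. Thus, in both settings, $z_1\le\dots\le z_n$ are exactly the values of $y$, with multiplicity.

**Step 2: construction of an isomorphism.**

We prove the following statement by induction on $i=0,\dots,n$.

> There are distinct vertices $v_1=r,v_2,\dots,v_{N_i}$ of $T$ such that $y_{v_j}=z_j$ for all $j\le N_i$. Moreover, for every $j\le i$, the children of $v_j$ are exactly the vertices $v_h$ for which $h$ is a child of $j$ in $G$.

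The case $i=0$ is trivial, and the case $i=n$ gives $T\cong G$. Assume the statement for $i-1$. Since $i\le N_{i-1}$, the vertex $v_i$ is already defined.

The vertices $v_1,\dots,v_{i-1}$ have degrees $d_1,\dots,d_{i-1}$. Since $d(T)\preceq d$, it follows that $\deg v_i\le d_i$. If $i$ is a leaf of $G$, then $v_i$ is a leaf of $T$, and there is nothing to add. So assume that $i$ is not a leaf. We claim that
$$x'(T_{v_i})=x(G_i)\qquad\text{and}\qquad x'_{v_i}=x_i. \tag{11}$$

Consider the first equation. For $i=1$, both sides equal $1$. For $i>1$, the vertices $v_i$ and $i$ have the same slope $z_i-z_{\pi(i)}$. The equation then follows from duality, because $f'$ is injective.

In the full setting, the second equation follows from (10). In the terminal setting, both sides are zero unless $v_i$ is a leaf. Suppose that $v_i$ is a leaf, and choose a leaf $j$ of $G$ in $G_i$. Its slope is positive, so $z_j>z_i=y_{v_i}$. Then (10) gives
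$$x_j>x'_{v_i}=x'(T_{v_i})=x(G_i),$$
which is absurd. This proves (11).

Let $u_1,\dots,u_a$ be the children of $v_i$, in nondecreasing order of $y$. Let $j_h=N_{i-1}+h$, for $1\le h\le b$, be the children of $i$. The bound $\deg v_i\le d_i$ gives $a\le b$.

None of the $u_h$ has been labelled yet, because each labelled vertex is the root or a child of one of $v_1,\dots,v_{i-1}$. By Step 1, the unlabelled vertices carry exactly the values $z_j$ with $j>N_{i-1}$. Hence $y_{u_h}\ge z_{j_h}$ for $h\le a$. So the slope of $u_h$ is at least the slope of $j_h$. Since $f'$ is strictly decreasing, duality gives
$$x'(T_{u_h})\le x(G_{j_h})\qquad(1\le h\le a). \tag{12}$$
On the other hand, subtracting the two equations in (11) gives
$$\sum_{h=1}^a x'(T_{u_h})=\sum_{h=1}^b x(G_{j_h}).$$
Every term on the right is positive. Therefore $a=b$, and equality holds in (12) for every $h$. The corresponding slopes are then equal, so $y_{u_h}=z_{j_h}$. Setting $v_{j_h}=u_h$ completes the induction.

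Thus equality forces $T\cong G$, and the converse is trivial. This proves Theorem 4, and with it Theorem 1 and Corollary 2. ∎

## 5. Proof of Theorem 3

Proposition 9 provides an average that may depend on $f$. We show that one average works for all $f$.

For an admissible $f$ and $w\in K$, put
$$\Gamma_f(w)=\sum_{e\in E(T)}f\bigl(c_e(w)\bigr)-\sum_{e\in E(G)}f\bigl(c_e(x)\bigr).$$
This is continuous and concave in $w$, and linear in $f$. Given admissible $f_1,\dots,f_m$, consider
$$C=\{a\in\mathbb R^m:\ \text{some }w\in K\text{ satisfies }a_i\le\Gamma_{f_i}(w)\text{ for all }i\}.$$
The set $C$ is convex by concavity, and closed because $K$ is compact.

Suppose $0\notin C$. By strict separation, some $\lambda\in\mathbb R^m$ satisfies $\langle\lambda,a\rangle<0$ for all $a\in C$. Since $C$ is closed under decreasing coordinates, $\lambda\ge0$. Then $f=\sum_i\lambda_if_i$ is admissible and $\Gamma_f<0$ on $K$. This contradicts Proposition 9, so $0\in C$.

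The closed sets $\{w\in K:\Gamma_f(w)\ge0\}$ therefore have the finite intersection property. By compactness, some $x'\in K$ lies in all of them.

Now let $g$ be as in Theorem 3. The function $t\mapsto g(\min\{t,1-t\})$ is continuous, concave and symmetric on $[0,1]$. Its Bernstein polynomials are concave and symmetric, hence admissible, and they converge to it uniformly. Passing to the limit in $\Gamma_f(x')\ge0$ proves the theorem. ∎
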